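\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof that interval-firing is confluent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Hopkins, McConville, and Postnikov introduced two chip-firing processes on the weight lattice of a root system, symmetric and truncated interval-firing, and proved that both are confluent. We give a short, type-free proof of their theorem by finding a formula for the stabilization. Subtract from a weight a nearest point of a certain discrete zonotope. Once ties are broken, the remainder is unchanged by truncated firing, and it determines the stabilization for both processes. The proof rests on one exchange argument along a root string. The formula also shortens the proof that the number of weights with a given stabilization is a polynomial in the firing parameter, and it removes the simply laced hypothesis from the truncated case of that result.
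\end{abstract}

\maketitle

\section{Introduction}

In the chip-firing game on a graph, a vertex with enough chips may pass one to each neighbor. Bj\"orner, Lov\'asz, and Shor~\cite{BLS} showed that if the game ends, its outcome does not depend on the choices made along the way. This property is called \emph{confluence}. It is more delicate for Propp's game with labeled chips on a line, where it holds only from certain starting positions~\cite{HMP}. Galashin, Hopkins, McConville, and Postnikov~\cite{GHMP} observed that a labeled move adds a positive root of Type~A to the vector of chip positions, and this led them to the following two processes.

Let $\Phi$ be a root system with positive roots $\Phi^+$ and weight lattice $P$, and let $k\geq 0$ be an integer. For $\mu\in P$ and $\alpha\in\Phi^+$, \emph{symmetric interval-firing} allows the move $\mu\to\mu+\alpha$ when $\ip{\mu}{\alpha^\vee}\in[-k-1,k-1]$, and \emph{truncated interval-firing} allows it when $\ip{\mu}{\alpha^\vee}\in[-k,k-1]$. Our purpose is to give a simple proof of the main theorem of~\cite{GHMP}.

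\begin{thm}\label{thm:main}
For every root system and every $k\geq0$, symmetric and truncated interval-firing are terminating, and are confluent from every weight.
\end{thm}

The proof in~\cite{GHMP}, which is the only one we know of, traps the processes inside permutohedra. It begins with an exact formula for the shortest maximal root strings in an arbitrary permutohedron, a formula that has exceptional cases and uses the classification. From this it derives a non-escaping lemma and a parabolic version of that lemma. The truncated case further requires minuscule weights, an affine action of a subgroup of the Weyl group, an analysis of rank~$2$, and the diamond lemma.

We replace these steps by an invariant. Let $\rho$ be half the sum of the positive roots, and consider the \emph{discrete zonotope}
\[
Z_k\coloneqq\Big\{k\rho-\sum_{\alpha\in\Phi^+}c_\alpha\alpha\colon c_\alpha\in\{0,1,\dots,k\}\Big\}.
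\]
Let $r_k(\mu)$ be the shortest vector in $\mu-Z_k$, with ties broken in favor of the positive direction. We show that a truncated move does not change $r_k(\mu)$, and that a stable weight $\nu$ can be recovered from $r_k(\nu)$. This proves the truncated case. The symmetric case follows once we allow $r_k(\mu)$ to vary in an orbit of a reflection subgroup. The outcome is that the two stabilizations of $\mu$ are
\[
\eta_k\big(r_k(\mu)\big)\quad\text{(truncated)}
\qquad\text{and}\qquad
\eta_k\big(r_k(\mu)^+\big)\quad\text{(symmetric)},
\]
where $\eta_k$ is the dilation map of~\cite{GHMP} and $\lambda^+$ is the representative of the orbit of $\lambda$ that is dominant for the subgroup. Only textbook facts about root systems are used.

As in~\cite{GHMP}, we allow $k$ to take different values on long and short roots. Our proof covers all the parameters treated there. One more paragraph covers the remaining ones, for which symmetric confluence was left open~\cite[Remark~9.3]{GHMP}.

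The second result of~\cite{GHMP} concerns the numbers $L^{\sym}_\lambda(k)$ and $L^{\tr}_\lambda(k)$ of weights that stabilize to $\eta_k(\lambda)$ under the two processes. We obtain it in a stronger form.

\begin{thm}\label{thm:ehrhart}
For every root system and every $\lambda\in P$, the functions $L^{\sym}_\lambda(k)$ for $k\geq0$ and $L^{\tr}_\lambda(k)$ for $k\geq1$ are polynomials in $k$ with integer coefficients.
\end{thm}

This is proved for the same ranges of $k$ in~\cite[Theorems~13.3 and~16.1]{GHMP}, but in the truncated case only when $\Phi$ is simply laced. Hopkins and Postnikov~\cite{HP} later showed that the symmetric polynomials have nonnegative coefficients. We do not address nonnegativity.

Let us say what we have borrowed. The map $\eta_k$, the description of stable weights by means of it, the orbits just mentioned, and the notion of a good parameter all come from~\cite{GHMP}, as does the plan of the proof of Theorem~\ref{thm:ehrhart}. Our Lemma~\ref{lem:string} amounts to the simplest case of their non-escaping lemma~\cite[Lemma~8.2]{GHMP}, with a different proof. We prove everything we need from that paper. The set $Z_1$ is known as the set of weights of the irreducible representation of highest weight $\rho$~\cite{Kostant}, and as the set of score sequences of the Coxeter tournaments of Kolesnik and Sanchez~\cite{KS}. In Type~A our exchange argument reverses a path of length two in a tournament, a familiar step in proofs of Landau's theorem on score sequences~\cite{Landau}. Quadratic minimization has been used in chip-firing to characterize superstable configurations~\cite{BS,GK}, and $r_k$ is a lattice analog of Moreau's proximal map~\cite{Moreau}. As far as we know, the invariance of $r_k$ and the resulting formulas are new.

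The paper has two parts. Part~\ref{part:conf} proves Theorem~\ref{thm:main}: the exchange argument is in \S\ref{sec:string}, the invariant is introduced in \S\ref{sec:rem}, and the two processes are treated in \S\ref{sec:tr} and~\S\ref{sec:sym}. The extension to all parameters is in \S\ref{sec:bad}. Part~\ref{part:ehr} proves Theorem~\ref{thm:ehrhart}.

\part{Confluence of truncated and symmetric interval-firing}\label{part:conf}

\section{Background on root systems and interval-firing}\label{sec:background}

The facts about root systems recalled here can be found in~\cite[\S\S9, 10, 13]{Hum}. Let $\Phi$ be a reduced crystallographic root system, possibly reducible, in a Euclidean space $V$. We write $\alpha^\vee=2\alpha/|\alpha|^2$ for the coroots, $s_\alpha(v)=v-\ip{v}{\alpha^\vee}\alpha$ for the reflections, $W$ for the Weyl group, $Q$ for the root lattice, and $P=\{v\in V\colon\ip{v}{\alpha^\vee}\in\mathbb Z\text{ for all }\alpha\in\Phi\}$ for the weight lattice. We will often use the identity
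\begin{equation}\label{eq:norm}
|\lambda+\alpha|^2-|\lambda|^2=|\alpha|^2\big(\ip{\lambda}{\alpha^\vee}+1\big).
\end{equation}
Root strings are unbroken: if $\alpha$ and $\beta\neq-\alpha$ are roots and $m=-\ip{\beta}{\alpha^\vee}>0$, then $\beta,\beta+\alpha,\dots,\beta+m\alpha=s_\alpha\beta$ are all roots.

A \emph{positive system} $\Psi$ is the set of roots that pair positively with some vector orthogonal to no root. Each root in $\Psi$ is a nonnegative integer combination of the \emph{simple roots} of $\Psi$, and the same holds for the corresponding coroots. All positive systems are conjugate under $W$. We fix one of them, $\Phi^+$. Each orbit $Wv$ contains exactly one vector $v_{\dom}$ that is \emph{dominant}, meaning that it pairs nonnegatively with $\Phi^+$.

A \emph{parameter} is a $W$-invariant function $\kk\colon\Phi\to\mathbb Z_{\geq0}$. It is \emph{good} if $\kk(\beta)>0$ and $|\gamma|<|\beta|$ imply $\kk(\gamma)>0$. For irreducible $\Phi$ this agrees with~\cite[Definition~8.1]{GHMP}. Constant parameters are good, and a reader who wants only Theorem~\ref{thm:main} may take $\kk=k$ throughout. \textbf{Except in \S\ref{sec:bad}, we assume that $\kk$ is good.}

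For a positive system $\Psi$, put $\rho_\kk(\Psi)\coloneqq\frac12\sum_{\beta\in\Psi}\kk(\beta)\beta$, and let $\rho_\kk\coloneqq\rho_\kk(\Phi^+)$. The reflection in a simple root $\beta$ of $\Psi$ permutes $\Psi\setminus\{\beta\}$. Therefore
\begin{equation}\label{eq:rho}
\ip{\rho_\kk(\Psi)}{\beta^\vee}=\kk(\beta)\quad\text{for every simple root $\beta$ of $\Psi$,}
\end{equation}
and in particular $\rho_\kk(\Psi)\in P$.

The symmetric and truncated processes allow the move $\mu\to\mu+\alpha$, for $\mu\in P$ and $\alpha\in\Phi^+$, under the respective conditions
\begin{align}
-\kk(\alpha)-1&\leq\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-1,\label{eq:sym}\\
-\kk(\alpha)&\leq\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-1.\label{eq:tr}
\end{align}
The moves are the edges of directed graphs $\Gamma_{\sym,\kk}\supseteq\Gamma_{\tr,\kk}$ on $P$. Adjacency and components refer to the underlying undirected graphs. Condition~\eqref{eq:sym} is unchanged when $(\mu,\alpha)$ is replaced by $(\mu+\alpha,-\alpha)$. So it holds whenever $\mu$ and $\mu+\alpha$ are adjacent in $\Gamma_{\sym,\kk}$, whatever the sign of the root $\alpha$.

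A weight is \emph{stable} if no move starts from it, and a process is \emph{terminating} if it has no infinite sequence of moves. It is \emph{confluent from $\mu$} if any two weights reachable from $\mu$ can reach a common weight. For a terminating process, this says that only one stable weight is reachable from $\mu$. That weight is the \emph{stabilization} of $\mu$.

\section{Root strings in the discrete zonotope}\label{sec:string}

\begin{definition}
A \emph{tournament} is a function $t\colon\Phi\to\mathbb Z_{\geq0}$ such that $t(\beta)+t(-\beta)=\kk(\beta)$ for all $\beta$. Its \emph{score} is $z(t)\coloneqq\frac12\sum_{\beta\in\Phi}t(\beta)\beta$. The \emph{discrete zonotope} $Z=Z_\kk$ is the set of all scores.
\end{definition}

The set $Z$ is finite and $W$-invariant. For any positive system $\Psi$ we have
\begin{equation}\label{eq:score}
z(t)=\rho_\kk(\Psi)-\sum_{\beta\in\Psi}t(-\beta)\beta.
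\end{equation}
Thus $\rho_\kk(\Psi)\in Z\subseteq P$, and the definition agrees with the one in the introduction.

If $t(\beta)<\kk(\beta)$, we can \emph{raise} $t$ at $\beta$ by increasing $t(\beta)$ and decreasing $t(-\beta)$ by one. This adds $\beta$ to the score. Likewise, if $t(\beta)>0$, we can \emph{lower} $t$ at $\beta$, which subtracts $\beta$ from the score.

\begin{lemma}\label{lem:string}
Let $z\in Z$ and $\alpha\in\Phi$. If $z+\alpha\notin Z$, then $\ip{z}{\alpha^\vee}\geq\kk(\alpha)$.
\end{lemma}

\begin{proof}
Write $z=z(t)$. Pairing each root with its image under $s_\alpha$ gives
\begin{equation}\label{eq:pair}
\ip{z}{\alpha^\vee}=\sum_{\beta\in\Phi\colon\ip{\beta}{\alpha^\vee}<0}\tfrac12\big(t(s_\alpha\beta)-t(\beta)\big)\,|\ip{\beta}{\alpha^\vee}|.
\end{equation}
We cannot raise $t$ at $\alpha$, so $t(\alpha)=\kk(\alpha)$, and the term $\beta=-\alpha$ equals $\kk(\alpha)$. It remains to show that no other term is negative.

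Suppose that $t(\beta)>t(s_\alpha\beta)$ in some other term, and consider the roots $\beta_i=\beta+i\alpha$ from $\beta_0=\beta$ to $\beta_m=s_\alpha\beta$. Then $t(\beta_0)>0$ and $t(\beta_m)<\kk(\beta_0)=\kk(\beta_m)$. The two ends of the string have equal length, so the roots between them are shorter, and goodness gives $\kk(\beta_i)>0$ for all $i$. Take the least $i\geq1$ with $t(\beta_i)<\kk(\beta_i)$. Then $t(\beta_{i-1})>0$. Since $\beta_i\neq\pm\beta_{i-1}$, we can both lower $t$ at $\beta_{i-1}$ and raise it at $\beta_i$. The new score is $z+\alpha$, a contradiction.
\end{proof}

Taking $z=\mu-\lambda$ puts the lemma in the form we will use.

\begin{cor}\label{cor:step}
Let $\mu\in P$, $\alpha\in\Phi$, and $\lambda\in\mu-Z$. The set $\mu+\alpha-Z$ contains $\lambda+\alpha$. If it does not contain $\lambda$, then $\ip{\lambda}{\alpha^\vee}\leq\ip{\mu}{\alpha^\vee}-\kk(\alpha)$. \qed
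\end{cor}

\section{Remainders and the map \texorpdfstring{$\eta$}{eta}}\label{sec:rem}

Fix a linear form $\ell$ on $V$ that is positive on $\Phi^+$ and generic enough to be injective on $P$. Order $P$ totally by setting $\lambda\prec\lambda'$ if $|\lambda|<|\lambda'|$, or if $|\lambda|=|\lambda'|$ and $\ell(\lambda)>\ell(\lambda')$.

\begin{definition}
A \emph{remainder} of $\mu\in P$ is a vector of minimal length in $\mu-Z$. We write $r(\mu)=r_\kk(\mu)$ for the $\prec$-least element of $\mu-Z$, which is one of the remainders.
\end{definition}

\begin{lemma}\label{lem:mono}
Let $\mu\in P$ and $\alpha\in\Phi$ satisfy $\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-1$.
\begin{enumerate}[\upshape(a)]
\item We have $|r(\mu+\alpha)|\leq|r(\mu)|$.
\item If $\alpha\in\Phi^+$ or $\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-2$, then $r(\mu+\alpha)\preceq r(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=r(\mu)$. Both claims are clear if $\lambda\in\mu+\alpha-Z$. If not, Corollary~\ref{cor:step} gives $\ip{\lambda}{\alpha^\vee}\leq-1$, so $|\lambda+\alpha|\leq|\lambda|$ by~\eqref{eq:norm}. These inequalities are strict if $\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-2$, and $\ell(\lambda+\alpha)>\ell(\lambda)$ if $\alpha\in\Phi^+$. In either case $\lambda+\alpha\prec\lambda$. Both claims follow, because $\lambda+\alpha\in\mu+\alpha-Z$.
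\end{proof}

\begin{cor}\label{cor:finite}
The length $|r(\mu)|$ is constant on each component of $\Gamma_{\sym,\kk}$. These components are finite, and both processes are terminating.
\end{cor}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:mono}(a) at both ends of an edge. Since $\mu\in r(\mu)+Z$, each component is then bounded, hence finite. Every move increases $\ell$, so no sequence of moves visits a weight twice.
\end{proof}

Next we find the remainders of stable weights. For $\lambda\in P$ define
\[
\Psi_\lambda\coloneqq\{\beta\in\Phi\colon\ip{\lambda}{\beta}>0\}\cup\{\beta\in\Phi^+\colon\ip{\lambda}{\beta}=0\},
\qquad
\eta_\kk(\lambda)\coloneqq\lambda+\rho_\kk(\Psi_\lambda).
\]
The set $\Psi_\lambda$ is the positive system of $\lambda+\varepsilon\rho$ for small $\varepsilon>0$. (It equals $w\Phi^+$ for the shortest $w\in W$ with $w^{-1}\lambda$ dominant, so $\eta_\kk$ is the map of~\cite[\S6]{GHMP}.)

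\begin{lemma}\label{lem:eta}
The only remainder of $\eta_\kk(\lambda)$ is $\lambda$. In particular, $\eta_\kk$ is injective.
\end{lemma}

\begin{proof}
By~\eqref{eq:score}, the set $\eta_\kk(\lambda)-Z$ contains $\lambda$, and each of its elements has the form $\lambda+\gamma$ with $\gamma$ a sum of roots of $\Psi_\lambda$. As $\ip{\lambda}{\gamma}\geq0$, we have $|\lambda+\gamma|^2\geq|\lambda|^2+|\gamma|^2$.
\end{proof}

The following lemma is the part of~\cite[Lemmas~6.6 and~11.1]{GHMP} that we need. Let $J_\lambda$ be the set of simple roots $\beta$ of $\Psi_\lambda$ with $\ip{\lambda}{\beta^\vee}\leq1$.

\begin{lemma}\label{lem:stable}
If $\nu$ is stable for either process, then $\nu=\eta_\kk(\lambda)$ for some $\lambda\in P$. If $\nu$ is stable for the symmetric process, then moreover $J_\lambda\subseteq\Phi^+$.
\end{lemma}

\begin{proof}
Put $\lambda=\nu-\rho_\kk(\Psi_\nu)$, and let $\beta$ be a simple root of $\Psi_\nu$. By~\eqref{eq:rho} we have $\ip{\lambda}{\beta^\vee}=\ip{\nu}{\beta^\vee}-\kk(\beta)$.

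If $\beta\in\Phi^+$, then $\ip{\nu}{\beta^\vee}\geq0$. As $\beta$ cannot be fired, $\ip{\nu}{\beta^\vee}\geq\kk(\beta)$, so $\ip{\lambda}{\beta^\vee}\geq0$.

If $-\beta\in\Phi^+$, then $\ip{\nu}{-\beta^\vee}\leq-1$. As $-\beta$ cannot be fired, $\ip{\nu}{-\beta^\vee}$ is less than the lower bound in~\eqref{eq:tr} or~\eqref{eq:sym}. So $\ip{\lambda}{\beta^\vee}\geq1$ in the truncated case and $\ip{\lambda}{\beta^\vee}\geq2$ in the symmetric case.

Thus $\Psi_\lambda$ contains every simple root of $\Psi_\nu$. Hence $\Psi_\lambda=\Psi_\nu$, and both claims follow.
\end{proof}

\section{Confluence of truncated interval-firing}\label{sec:tr}

\begin{thm}\label{thm:tr}
Truncated interval-firing is confluent from every $\mu\in P$, and the stabilization of $\mu$ is $\eta_\kk(r_\kk(\mu))$.
\end{thm}

\begin{proof}
Let $\mu\to\mu'=\mu+\alpha$ be a truncated move. Then $\alpha\in\Phi^+$, and~\eqref{eq:tr} says that
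\[
\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-1
\qquad\text{and}\qquad
\ip{\mu'}{-\alpha^\vee}\leq\kk(\alpha)-2.
\]
Lemma~\ref{lem:mono}(b) gives both $r(\mu')\preceq r(\mu)$ and $r(\mu)\preceq r(\mu')$. So moves preserve $r$. By Lemmas~\ref{lem:eta} and~\ref{lem:stable}, any stable weight $\nu$ reachable from $\mu$ satisfies $\nu=\eta_\kk(r(\nu))=\eta_\kk(r(\mu))$.
\end{proof}

\section{Confluence of symmetric interval-firing}\label{sec:sym}

A symmetric move may replace a remainder by a reflection of it. To keep track of this, let $U_\lambda$ be the span of the roots $\alpha$ with $|\ip{\lambda}{\alpha^\vee}|\leq1$. Then $\Phi\cap U_\lambda$ is a root system in $U_\lambda$ with positive system $\Phi^+\cap U_\lambda$. Its Weyl group is a subgroup of $W$, and we call the orbit of $\lambda$ under this subgroup the \emph{class} $[\lambda]$. For $w$ in the subgroup we have $U_{w\lambda}=wU_\lambda=U_\lambda$, so the classes partition $P$. Exactly one element of $[\lambda]$ pairs nonnegatively with $\Phi^+\cap U_\lambda$, and we denote it by $\lambda^+$.

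\begin{lemma}\label{lem:J}
The set $J_\lambda$ is a basis of $U_\lambda$. If $J_\lambda\subseteq\Phi^+$, then $\lambda=\lambda^+$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Psi_\lambda$ have $\ip{\lambda}{\alpha^\vee}\leq1$, and expand $\alpha^\vee$ in the simple coroots of $\Psi_\lambda$. The coefficients are nonnegative integers, and each simple coroot pairs nonnegatively with $\lambda$. So only the coroots of $J_\lambda$ occur, which proves the first claim. Every root in $U_\lambda$ is therefore a combination of $J_\lambda$ with coefficients of one sign. If $J_\lambda\subseteq\Phi^+$, the roots in $\Phi^+\cap U_\lambda$ have nonnegative coefficients, so they pair nonnegatively with $\lambda$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\mu$ and $\mu+\alpha$ be adjacent in $\Gamma_{\sym,\kk}$, and let $\lambda$ be a remainder of $\mu$. Then $\mu+\alpha$ has a remainder in $[\lambda]$.
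\end{lemma}

\begin{proof}
By Corollary~\ref{cor:finite}, the minimal length in $\mu+\alpha-Z$ is $|\lambda|$. If this set contains $\lambda$, we are done. Otherwise $\ip{\lambda}{\alpha^\vee}\leq-1$ by Corollary~\ref{cor:step}. The set contains $\lambda+\alpha$, which cannot be shorter than $\lambda$, so~\eqref{eq:norm} forces $\ip{\lambda}{\alpha^\vee}=-1$. Then $\lambda+\alpha=s_\alpha\lambda$ is a remainder of $\mu+\alpha$ and lies in $[\lambda]$.
\end{proof}

\begin{thm}\label{thm:sym}
Symmetric interval-firing is confluent from every $\mu\in P$, and the stabilization of $\mu$ is $\eta_\kk(r_\kk(\mu)^+)$.
\end{thm}

\begin{proof}
Let $\nu$ be a stable weight reachable from $\mu$. By Lemmas~\ref{lem:stable} and~\ref{lem:J}, $\nu=\eta_\kk(\lambda)$ with $\lambda=\lambda^+$. Applying Lemma~\ref{lem:transfer} along a path from $\mu$ to $\nu$, we find a remainder of $\nu$ in $[r(\mu)]$. By Lemma~\ref{lem:eta} this remainder is $\lambda$. Hence $\lambda=r(\mu)^+$.
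\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
Let $\Phi=A_2$ and $k=1$, so that $Z=\Phi\cup\{0\}$. In the basis of fundamental weights the positive roots are $(2,-1)$, $(-1,2)$, and $(1,1)$. The weight $\mu=(0,-2)$ has the two remainders $(-1,0)$ and $r(\mu)=(1,-1)$, and $r(\mu)^+=(0,1)$. So its truncated stabilization is $\eta_1(1,-1)=(3,-2)$ and its symmetric stabilization is $\eta_1(0,1)=(1,2)$. Both appear in the firing sequence
\[
(0,-2)\to(2,-3)\to(3,-2)\to(2,0)\to(1,2),
\]
in which the third move is allowed only in the symmetric process.
\end{example}

\section{Parameters that are not good}\label{sec:bad}

This section is not needed for Theorems~\ref{thm:main} and~\ref{thm:ehrhart}. Truncated confluence for these parameters was noted in~\cite[Remark~11.6]{GHMP}.

\begin{prop}
Corollary~\ref{cor:finite} and Theorems~\ref{thm:tr} and~\ref{thm:sym} hold for every parameter $\kk$.
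\end{prop}

\begin{proof}
All our constructions factor over the irreducible components of $\Phi$. So let $\Phi$ be irreducible and $\kk$ not good; then $\kk$ vanishes on the short roots. Goodness was used only in Lemma~\ref{lem:string}, for the interior roots of a string. If $\alpha$ is long, then $m=1$ there and no such roots exist. Thus our arguments apply to all edges in long directions, and these include all truncated moves.

It remains to prove the first claim of Corollary~\ref{cor:finite}, and Lemma~\ref{lem:transfer}, for a symmetric edge in a short direction $\alpha$. Such an edge joins $\mu$ to $s_\alpha\mu$, where $|\ip{\mu}{\alpha^\vee}|=1$. Let $\lambda=\mu-z(t)$ be a remainder of $\mu$. Then $s_\alpha\lambda$ is a remainder of $s_\alpha\mu$, so it suffices to show that $\alpha\in U_\lambda$.

Suppose not, and choose the sign of $\alpha$ so that $\ip{\lambda}{\alpha^\vee}\geq2$. For any root $\gamma$ with $\ip{\lambda}{\gamma^\vee}\geq2$, raising $t$ at $\gamma$ would shorten $\lambda$, so $t(\gamma)=\kk(\gamma)$ and $t(-\gamma)=0$. Now let $\beta$ be a root with $\ip{\beta}{\alpha^\vee}<0$. Then $\ip{\lambda}{\beta^\vee}<\ip{\lambda}{(s_\alpha\beta)^\vee}$. These two integers do not both lie in $[-1,1]$, since $\alpha\notin U_\lambda$. So the first is at most $-2$ or the second is at least $2$, and either way $t(\beta)\leq t(s_\alpha\beta)$. The identity~\eqref{eq:pair} now gives $\ip{z(t)}{\alpha^\vee}\geq0$. Hence $\ip{\mu}{\alpha^\vee}\geq2$, a contradiction.
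\end{proof}

\part{Ehrhart-like polynomials}\label{part:ehr}

\section{Symmetric Ehrhart-like polynomials}\label{sec:symehr}

We return to good parameters. Call a function of $\kk$ an \emph{integer polynomial} if, for all good $\kk$, it is given by one polynomial with integer coefficients in the values of $\kk$ on the $W$-orbits of roots.

By Theorems~\ref{thm:tr} and~\ref{thm:sym}, the components of $\Gamma_{\tr,\kk}$ are the sets $r_\kk^{-1}(\lambda)$, and those of $\Gamma_{\sym,\kk}$ are the sets $r_\kk^{-1}([\lambda])$. The numbers of weights that stabilize to $\eta_\kk(\lambda)$ are
\begin{equation}\label{eq:L}
L^{\tr}_\lambda(\kk)=\#r_\kk^{-1}(\lambda),
\qquad
L^{\sym}_\lambda(\kk)=
\begin{cases}
\#r_\kk^{-1}([\lambda])&\text{if $\lambda=\lambda^+$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Write $\lambda\leq\nu$ if $\nu-\lambda$ is a sum, possibly empty, of roots in $\Phi^+$. Recall that $\lambda\leq\lambda_{\dom}$ for all $\lambda\in P$. For a dominant weight $\nu$, the \emph{discrete permutohedron} is
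\[
\Pi^Q(\nu)\coloneqq\{\lambda\in P\colon\lambda_{\dom}\leq\nu\}=\{\lambda\in P\colon w\lambda\leq\nu\text{ for all }w\in W\}.
\]
It is finite, and the second description shows that it is the intersection of $\nu+Q$ with a convex set. A set of weights is \emph{saturated} if, whenever it contains $\lambda$, it contains the whole $\alpha$-string from $\lambda$ to $s_\alpha\lambda$ for every root $\alpha$. Thus $\Pi^Q(\nu)$ is saturated. We use the standard converse~\cite[\S13.4, Lemma~B]{Hum}: a saturated set with greatest element $\nu$ for the order $\leq$ is equal to $\Pi^Q(\nu)$.

\begin{lemma}\label{lem:perm}
For a dominant weight $\nu$ we have $\Pi^Q(\nu)+Z_\kk=\Pi^Q(\nu+\rho_\kk)=r_\kk^{-1}(\Pi^Q(\nu))$.
\end{lemma}

\begin{proof}
Put $A=\Pi^Q(\nu)$ and $B=A+Z$. Let $\mu\in B$, choose $\lambda\in A\cap(\mu-Z)$, and let $\alpha$ be a root with $\ip{\mu}{\alpha^\vee}\leq\kk(\alpha)-1$. By Corollary~\ref{cor:step}, either $\lambda\in\mu+\alpha-Z$, or else $\ip{\lambda}{\alpha^\vee}\leq-1$ and so $\lambda+\alpha\in A$. In both cases $\mu+\alpha\in B$.

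In particular, we can move within $B$ along any $\alpha$-string toward its midpoint. Since $B$ is $W$-invariant, it is saturated. Its greatest element is $\nu+\rho_\kk$, which gives the first equality.

The first paragraph also shows that $B$ is a union of components of $\Gamma_{\sym,\kk}$. So a weight $\mu$ lies in $B$ if and only if $\eta_\kk(r(\mu))$ does. Since $\eta_\kk(\lambda)_{\dom}=\lambda_{\dom}+\rho_\kk$ for all $\lambda$, this happens if and only if $r(\mu)_{\dom}\leq\nu$.
\end{proof}

\begin{lemma}\label{lem:orbit}
For a dominant weight $\nu$, the number $\#r_\kk^{-1}(W\nu)$ is an integer polynomial.
\end{lemma}

\begin{proof}
The set $\Pi^Q(\nu)$ is the disjoint union of the orbits of the finitely many dominant weights $\nu'\leq\nu$. By induction it therefore suffices to treat $\#r_\kk^{-1}(\Pi^Q(\nu))$. By Lemma~\ref{lem:perm}, this is the number of points of $\nu+\rho_\kk+Q$ in $\conv\Pi^Q(\nu)+\conv Z_\kk$. By~\eqref{eq:score}, it is the value at $x_\beta=\kk(\beta)$ of
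\[
f(x)\coloneqq\#\Big(Q\cap\Big(\conv\Pi^Q(\nu)-\nu+\sum_{\beta\in\Phi^+}[0,-x_\beta\beta]\Big)\Big),
\qquad x\in\mathbb Z_{\geq0}^{\Phi^+}.
\]
We show that $f$ is a polynomial with integer coefficients, a weak form of~\cite[Theorem~13.1]{GHMP}. Fix all the variables except $x_\beta$. The lines parallel to $\beta$ that meet both $Q$ and the polytope form a finite set that does not depend on $x_\beta$. Increasing $x_\beta$ by one adds exactly one lattice point on each of them, because $Q\cap\mathbb R\beta=\mathbb Z\beta$. So $f$ is affine in each variable separately, and therefore
\[
f(x)=\sum_{e\in\{0,1\}^{\Phi^+}}f(e)\prod_{\beta\colon e_\beta=1}x_\beta\prod_{\beta\colon e_\beta=0}(1-x_\beta).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:symehr}
For every $\lambda\in P$, the number $L^{\sym}_\lambda(\kk)$ is an integer polynomial.
\end{thm}

\begin{proof}
By~\eqref{eq:L} we must count the component $Y=r_\kk^{-1}([\lambda])$ of $\eta_\kk(\lambda)$. Let $U=U_\lambda$. We claim that every edge of $Y$ is parallel to a root in $U$. Take $\mu\in Y$ and a root $\alpha\notin U=U_{r(\mu)}$, with its sign chosen so that $\ip{r(\mu)}{\alpha^\vee}\geq2$. Then $r(\mu)-\alpha$ is shorter than $r(\mu)$, so $\mu-r(\mu)+\alpha\notin Z$. Lemma~\ref{lem:string} gives $\ip{\mu}{\alpha^\vee}\geq\kk(\alpha)+2$. Hence~\eqref{eq:sym} fails for both $\alpha$ and $-\alpha$, which proves the claim.

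The orthogonal projection $\pi\colon V\to U$ is injective on $\eta_\kk(\lambda)+U$ and preserves pairings with the coroots in $U$. By the claim, it maps $Y$ bijectively onto the component of $\pi(\eta_\kk(\lambda))$ in the symmetric process of $\Phi\cap U$. The parameter of that process is the restriction of $\kk$, which is good.

In $\Phi\cap U$, the positive system attached to $\pi\lambda$ is $\Psi_\lambda\cap U$, and its set of simple roots is $J_\lambda$ by Lemma~\ref{lem:J}. So~\eqref{eq:rho} shows that $\pi(\eta_\kk(\lambda))=\eta_\kk(\pi\lambda)$, where the right side is computed in $\Phi\cap U$. By the definition of $U$, the class of $\pi\lambda$ is its entire orbit under the Weyl group of $\Phi\cap U$. Lemma~\ref{lem:orbit}, applied to $\Phi\cap U$, now counts $Y$.
\end{proof}

\section{Truncated Ehrhart-like polynomials}\label{sec:trehr}

The next lemma takes the place of the decomposition results in~\cite[\S15]{GHMP}, which is where that paper needs $\Phi$ to be simply laced.

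\begin{lemma}\label{lem:compose}
We have $r_{\kk+1}=r_1\circ r_\kk$.
\end{lemma}

\begin{proof}
Since $\Gamma_{\tr,\kk}\subseteq\Gamma_{\tr,\kk+1}$, both sides are constant on the components of $\Gamma_{\tr,\kk}$. So it suffices to show that $r_{\kk+1}(\eta_\kk(\lambda))=r_1(\lambda)$ for all $\lambda$. As $Z_{\kk+1}=Z_\kk+Z_1$, the left side is the $\prec$-least value of $r_1$ on $\eta_\kk(\lambda)-Z_\kk$. That set contains $\lambda$, and its elements have the form $\lambda+\gamma$ with $\gamma$ a sum of simple roots of $\Psi_\lambda$, repetitions allowed.

We show that $r_1(\lambda)\preceq r_1(\lambda+\gamma)$ for every such sum $\gamma$, by induction on the number of summands. If $\gamma\neq0$, then $\ip{\gamma}{\gamma}>0$, so some summand $\beta$ has $\ip{\gamma}{\beta^\vee}\geq1$. Then $\ip{\lambda+\gamma}{-\beta^\vee}\leq-1$, and Lemma~\ref{lem:mono}(b) with parameter $1$ gives $r_1(\lambda+\gamma-\beta)\preceq r_1(\lambda+\gamma)$.
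\end{proof}

\begin{thm}\label{thm:trehr}
For every $\lambda\in P$ and every good $\kk$,
\[
L^{\tr}_\lambda(\kk+1)=\sum_{\nu\in r_1^{-1}(\lambda)}L^{\sym}_\nu(\kk).
\]
In particular, $L^{\tr}_\lambda(k)$ is given for $k\geq1$ by a polynomial with integer coefficients.
\end{thm}

\begin{proof}
Since $r_0$ is the identity, the classes are the components of $\Gamma_{\sym,0}$. This graph is contained in $\Gamma_{\tr,1}$, so the finite set $r_1^{-1}(\lambda)$ is a union of classes. The formula now follows from Lemma~\ref{lem:compose} and~\eqref{eq:L}, and polynomiality follows from Theorem~\ref{thm:symehr}.
\end{proof}

Theorems~\ref{thm:symehr} and~\ref{thm:trehr} together give Theorem~\ref{thm:ehrhart}.

\end{document}
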